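\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Universal covers of finite groups via push-outs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite $e$-generated group and let $V$ be a simple $\Z_pH$-module. Dietrich and Hulpke gave explicit generators for the largest $e$-generated extension of $H$ with a direct sum of copies of $V$. Their proof uses Gasch\"utz's decomposition of the relation module, Fox derivatives, injectivity of projective modules, and an analysis of subdirect products. We give a short proof that uses none of these, and no exact sequence in cohomology: the map from their group onto any other such extension is induced by one module homomorphism, which we write down. We also derive their description of the $p$-cover and their quotient algorithm.
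\end{abstract}

\maketitle

\section{Introduction}

\noindent A finitely presented group $G$ is often studied through its finite quotients. Once an epimorphism $\varphi\colon G\to H$ onto a finite group is known, a \emph{quotient algorithm} looks for a larger quotient that is an extension of $H$ with a module. A common strategy is to build a \emph{cover} of $H$, which maps onto all candidates, and then to impose the relators of $G$ on it. This is how the $p$-quotient algorithm works, see \cite[Section~9.4]{handbook}, and Niemeyer \cite{niem} uses covers for solvable groups. Plesken's solvable quotient algorithm \cite{ples} instead extends by one simple module at a time.

Dietrich and Hulpke \cite{DH} made the strategy of covers available for arbitrary finite $H$. Their central result, \cite[Theorem~5.2]{DH}, constructs a cover for each simple module $V$ from copies of $V$ and a basis of $H^2(H,V)$, without forming the regular module or the relation module of $H$. The purpose of this paper is to give a simple proof of that result.

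\subsection{Main results}
Let $p$ be a prime, let $F$ be the free group on $x_1,\ldots,x_e$ with $e\geq 1$, and let $\psi\colon F\to H$ be an epimorphism onto a finite group. Put $M=\ker\psi$ and $h_k=\psi(x_k)$. A \emph{lift} to an extension $E$ of $H$ is a homomorphism $F\to E$, not necessarily surjective, whose composite with $E\to H$ is $\psi$.

Let $V$ be a simple $\Z_pH$-module. A module is \emph{$V$-homogeneous} if it is isomorphic to $V^n$ for some $n\geq 0$. We call $z\in V^r$ \emph{spanning} if every element of $V$ is the image of $z$ under some module homomorphism $V^r\to V$. For example, $z$ is spanning if its entries form a $\Z_p$-basis of $V$. For $j=1,\ldots,e$ define a lift
\[
\mu_j\colon F\to H\ltimes V^r,\qquad \mu_j(x_j)=(h_j,z),\qquad \mu_j(x_k)=(h_k,0)\quad\text{for }k\ne j.
\]

\begin{theorem}\label{thmMain}
Let $z\in V^r$ be spanning. Let $E_1,\ldots,E_d$ be extensions of $H$ with $V$ whose classes span $H^2(H,V)$, let $\varrho_i\colon F\to E_i$ be any lifts, and put
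\[
\rho=\mu_1\times\cdots\times\mu_e\times\varrho_1\times\cdots\times\varrho_d\colon F\to (H\ltimes V^r)^e\times E_1\times\cdots\times E_d.
\]
\begin{itemize}
\item[\rm a)] The group $\rho(F)$ is a finite $e$-generated extension of $H$ with a $V$-homogeneous module.
\item[\rm b)] Every lift to an extension of $H$ with a $V$-homogeneous module is trivial on $\ker\rho$. Hence $\ker\rho$ is the smallest $N\unlhd F$ such that $N\leq M$ and $M/N$ is a $V$-homogeneous module.
\item[\rm c)] The group $\rho(F)$ maps onto every $e$-generated extension of $H$ with a $V$-homogeneous module, compatibly with the projections to $H$.
\end{itemize}
\end{theorem}

The group $\rho(F)$ is the \emph{$(V,e)$-cover} $\hat H_{V,e}$. In \cite{DH}, the classes of the $E_i$ form a basis, and $z$ generates the largest $V$-homogeneous quotient of $\Z_pH$. Such a $z$ is spanning by Lemma~\ref{lemCyclic}. Theorem~\ref{thmMain} therefore contains both the existence of the cover \cite[Theorem~1.2]{DH} and its construction \cite[Theorems~1.3 and~5.2]{DH}. The proof is in Section~\ref{secCover}.

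The later sections are not needed for this proof. They derive the other main results of \cite{DH}, starting with \cite[Theorems~1.1 and~3.7]{DH}. Let $M'=[M,M]$, and let $M_p$ be generated by $M'$ and the $p$-th powers in $M$. For $\Lambda\in\{\Z,\Z_p\}$ let $t_1,\ldots,t_e$ be the standard basis of the free module $(\Lambda H)^e$, and define
\[
\Psi_\Lambda\colon F\to H\ltimes(\Lambda H)^e\leq(\Lambda\wr H)^e,\qquad x_k\mapsto(h_k,t_k).
\]

\begin{theorem}\label{thmP}
The kernels of $\Psi_\Z$ and $\Psi_{\Z_p}$ are $M'$ and $M_p$, respectively. The $p$-cover $\hat H_{p,e}=\Psi_{\Z_p}(F)$ is a finite $e$-generated extension of $H$ with the module $M/M_p$, and it maps onto every $e$-generated extension of $H$ with an elementary abelian $p$-group.
\end{theorem}

The last result is \cite[Theorem~1.4]{DH}. As in that paper, $e$ is now the number of generators in the given presentation of $G$.

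\begin{theorem}\label{thmQuot}
There is an algorithm with the following input: a finitely presented group $G$ on $e$ generators, an epimorphism $\varphi\colon G\to H$, a confluent rewriting system for $H$, and a simple $\Z_pH$-module $V$. It returns an extension $K$ of $H$ with a $V$-homogeneous module and an epimorphism $\alpha\colon G\to K$ over $\varphi$, such that every epimorphism over $\varphi$ from $G$ onto an extension of this kind factors through $\alpha$.
\end{theorem}

\subsection{Comparison with other proofs}
The proof in \cite{DH} treats the split and the non-split part of the cover separately. The split part is identified in \cite[Proposition~5.1]{DH}. This uses Gasch\"utz's decomposition of $M/M_p$ from \cite{gasch54}, the embedding of $M/M_p$ in a free module by Fox derivatives, and the injectivity of projective $\Z_pH$-modules. The two parts are then combined by the results on subdirect products in \cite[Section~4]{DH}. Our proof replaces all of these steps by formula \eqref{eqF}. It never asks whether an extension splits, and it does not use the $p$-cover.

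We know of no other published proof of the construction. The closest related work is cohomological. Lubotzky \cite{lub} determines the multiplicity of $V$ in the largest semisimple quotient of $M/M_p$; see Liu \cite[Lemma~3.2]{liu} for a generalisation, proved with the inflation-restriction sequence. Haran \cite[Section~5]{haran} classifies extensions with homogeneous kernel by a duality with linear maps into $H^2(H,V)$. One can also obtain Theorem~\ref{thmMain}b) on these lines, from the sequence
\[
H^1(F,V)\to \operatorname{Hom}_H(M/M',V)\to H^2(H,V).
\]
For this one must construct the transgression, prove exactness, compute the transgressions of the maps $\varrho_i|_M$, and relate $H^1(F,V)$ to the $\mu_j$. These steps are unnecessary here, because we map the ambient group of $\rho(F)$ directly and never have to study homomorphisms defined on $M$. All we use about $H^2$ is its description by factor sets.

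The map $\rho$ is due to Dietrich and Hulpke, and our tools are classical. The map \eqref{eqPush} is the usual push-out of an extension, see \cite[Section~IV.3]{brown}, and obtaining all extensions as push-outs of a single one is familiar from the theory of central extensions. Lemma~\ref{lemGasch}, which \cite{DH} also uses, is due to Gasch\"utz. The first statement of Theorem~\ref{thmP} is the Magnus embedding \cite{magnus} and its modular version. Short proofs of it are known, compare \cite{KS,wilson}, and we claim no novelty for Section~\ref{secP}. The algorithms of Sections~\ref{secQuot} and~\ref{secRWS} are in substance those of \cite{DH}; see also \cite[Section~6]{FH} for the computation of cohomology.

\subsection{Notation}
The field with $p$ elements is $\Z_p$. Modules are right $H$-modules, written additively, with action $a\mapsto a^h$. An \emph{extension of $H$ with a module $A$} is a group $E$ together with an epimorphism $E\to H$ whose kernel, with the conjugation action, is identified with $A$. Two such extensions are \emph{equivalent} if some isomorphism between them induces the identity on $A$ and on $H$. We use freely that submodules and quotients of $V^n$ are $V$-homogeneous. Results of \cite{DH} are numbered as in its arXiv version.

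\section{Extensions and push-outs}\label{secExt}

\noindent We recall the description of extensions by factor sets, see \cite[Section~IV.3]{brown}. Let $A$ be a module. A (normalised) \emph{cocycle} is a map $\gamma\colon H\times H\to A$ with $\gamma(1,h)=\gamma(h,1)=0$ and
\begin{equation}\label{eqCocycle}
\gamma(g,h)^x+\gamma(gh,x)=\gamma(g,hx)+\gamma(h,x)\qquad(g,h,x\in H).
\end{equation}
Condition \eqref{eqCocycle} says that the product
\begin{equation}\label{eqMult}
(g,a)(h,b)=(gh,\;a^h+b+\gamma(g,h))
\end{equation}
on $H\times A$ is associative. The resulting group $E_\gamma$ is an extension of $H$ with $A$, and $E_0=H\ltimes A$. Choosing a transversal identifies any extension with some $E_\gamma$. Changing the transversal adds a coboundary to $\gamma$, and every coboundary arises in this way. Thus an extension has a class in the group $H^2(H,A)$ of cocycles modulo coboundaries, and it is equivalent to $E_\gamma$ for \emph{every} $\gamma$ in that class.

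If $f\colon A\to B$ is a module homomorphism, then $f\circ\gamma$ is a cocycle, and \eqref{eqMult} shows that the \emph{push-out map}
\begin{equation}\label{eqPush}
f_*\colon E_\gamma\to E_{f\circ\gamma},\qquad (h,a)\mapsto(h,f(a)),
\end{equation}
is a group homomorphism.

To pass from lifts to arbitrary $e$-generated extensions we need the following lemma of Gasch\"utz \cite{gasch55}. Its short proof is recalled in Appendix~\ref{app}.

\begin{lemma}\label{lemGasch}
If $E$ is a finite $e$-generated group and $\varepsilon\colon E\to H$ is an epimorphism, then there is an epimorphism $\beta\colon F\to E$ with $\varepsilon\circ\beta=\psi$.
\end{lemma}

\section{The $(V,e)$-cover}\label{secCover}

\noindent A lift is described by a cocycle and by the images of the $e$ generators. We use the factors $\varrho_i$ to match the cocycle, and then the factor $\mu_k$ to correct the image of $x_k$.

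\begin{proof}[Proof of Theorem~\ref{thmMain}]
a) Write $E_i=E_{\gamma_i}$ and $\varrho_i(x_k)=(h_k,c_{ik})$. In the codomain of $\rho$, the tuples whose entries all have the same image in $H$ form the group $E_\gamma$, where
\[
A=(V^r)^e\oplus V^d\qquad\text{and}\qquad\gamma=(0,\ldots,0;\gamma_1,\ldots,\gamma_d)\colon H\times H\to A.
\]
So $\rho$ is the lift to $E_\gamma$ given by
\[
\rho(x_k)=(h_k,a_k),\qquad a_k=(0,\ldots,z,\ldots,0;\,c_{1k},\ldots,c_{dk}),
\]
with $z$ in position $k$. The kernel of $\rho(F)\to H$ is a submodule of $A$, hence $V$-homogeneous.

b) Let $\beta$ be a lift to an extension $E$ of $H$ with $B=V^n$. Each of the $n$ coordinates of a cocycle for $E$ is, up to a coboundary, a linear combination of the $\gamma_i$. We may therefore assume that $E=E_\delta$, where
\[
\delta=\lambda_1\circ\gamma_1+\cdots+\lambda_d\circ\gamma_d
\]
for some module homomorphisms $\lambda_i\colon V\to B$. Write $\beta(x_k)=(h_k,b_k)$. Since $z$ is spanning, we can choose, coordinate by coordinate, module homomorphisms $f_k\colon V^r\to B$ with $f_k(z)=b_k-\sum_i\lambda_i(c_{ik})$. Define $f\colon A\to B$ by
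\begin{equation}\label{eqF}
f(u_1,\ldots,u_e;\,v_1,\ldots,v_d)=\sum_{k=1}^e f_k(u_k)+\sum_{i=1}^d\lambda_i(v_i).
\end{equation}
Then $f\circ\gamma=\delta$ and $f(a_k)=b_k$. Hence $f_*\colon E_\gamma\to E_\delta$ is a homomorphism sending each $\rho(x_k)$ to $\beta(x_k)$. Thus $\beta=f_*\circ\rho$, and $\ker\rho\leq\ker\beta$. For the second claim, note that $\ker\rho$ is one of the subgroups $N$ by a), and apply the first claim to the natural maps $F\to F/N$.

c) Such an extension is finite, so it has a surjective lift by Lemma~\ref{lemGasch}. By b), this lift factors through $\rho(F)$.
\end{proof}

It remains to check that the vector used in \cite{DH} is admissible.

\begin{lemma}\label{lemCyclic}
If $r$ is maximal such that $V^r$ is a quotient of $\Z_pH$, then every module generator $z$ of $V^r$ is spanning.
\end{lemma}
\begin{proof}
Let $v\in V$. The submodule of $V^r\oplus V$ generated by $(z,v)$ is a $V$-homogeneous quotient of $\Z_pH$ that projects onto $V^r$. By maximality of $r$, this projection is bijective. So the submodule is the graph of a homomorphism $V^r\to V$ sending $z$ to $v$.
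\end{proof}

\begin{remark}\label{remUnique}
Two extensions with properties a) and c) are finite and map onto each other over $H$, so they are isomorphic over $H$. Hence $\hat H_{V,e}$ depends only on $H$, $V$, and $e$. The construction is effective: the cover is generated by the $e$ explicit elements $(h_k,a_k)$, and its kernel $\rho(M)$ is the submodule of $A$ generated by the images under $\rho$ of a set of defining relators for $H=F/M$.
\end{remark}

\section{The $p$-cover}\label{secP}

\noindent If all modules are allowed, then no cocycles are needed, since every extension embeds in a split one. The embedding below is a form of that of Kaloujnine and Krasner \cite{KK}.

\begin{proof}[Proof of Theorem~\ref{thmP}]
Let $N=M'$ if $\Lambda=\Z$, and $N=M_p$ if $\Lambda=\Z_p$. Since $\Psi_\Lambda(M)\leq(\Lambda H)^e$, we have $N\leq\ker\Psi_\Lambda$. For the converse, write $F/N=E_\delta$ as an extension of $H$ with $B=M/N$. Let $C$ be the $\Lambda H$-module of all maps $u\colon H\to B$, with action $u^h(x)=u(hx)$. Define
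\[
\iota\colon E_\delta\to H\ltimes C,\qquad (g,b)\mapsto\bigl(g,\;x\mapsto b^x+\delta(g,x)\bigr).
\]
This is a homomorphism by \eqref{eqCocycle}, and evaluation at $x=1$ shows that it is injective. Write $\iota(x_kN)=(h_k,u_k)$, and let $f\colon(\Lambda H)^e\to C$ be the module homomorphism with $f(t_k)=u_k$. Then $f_*(\Psi_\Lambda(w))=\iota(wN)$ for the generators $w=x_k$, hence for all $w\in F$. Thus $\ker\Psi_\Lambda\leq N$.

In particular, the finite group $\Psi_{\Z_p}(F)$ is isomorphic over $H$ to $F/M_p$. Now let $E$ be an $e$-generated extension of $H$ with an elementary abelian $p$-group. This subgroup has finite index, so it is finitely generated and $E$ is finite. Lemma~\ref{lemGasch} gives a surjective lift $F\to E$, and every lift to $E$ is trivial on $M_p$.
\end{proof}

\section{The quotient algorithm}\label{secQuot}

\noindent Let $G=F/R$, where $R$ is the normal closure of $w_1,\ldots,w_m$, and let $\psi$ be the composite of $F\to G$ with $\varphi$. We keep the notation $\rho\colon F\to E_\gamma$ and $A$ of Section~\ref{secCover}.

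\begin{proof}[Proof of Theorem~\ref{thmQuot}]
The algorithm has three steps.
\begin{itemize}
\item[(1)] Compute cocycles whose classes span $H^2(H,V)$ by Proposition~\ref{propRWS} below. Choose a spanning $z$, for instance a basis of $V$, and form $\rho$.
\item[(2)] Compute the submodule $T\leq A$ generated by $\rho(w_1),\ldots,\rho(w_m)$ and the natural map $\pi\colon A\to A/T$.
\item[(3)] Return the subgroup $K\leq E_{\pi\circ\gamma}$ generated by the elements $\alpha(x_kR)=(h_k,\pi(a_k))$.
\end{itemize}
Since $\rho(F)$ maps onto $H$, we have $T=\rho(R)$. Hence $\pi_*\circ\rho$ has kernel $R\ker\rho$, and it induces the epimorphism $\alpha\colon G\to K$ over $\varphi$. The kernel of $K\to H$ is a submodule of $A/T$, so it is $V$-homogeneous. Any other epimorphism as in the theorem gives a lift that is trivial on $R$, and also on $\ker\rho$ by Theorem~\ref{thmMain}b). It therefore factors through $\alpha$.
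\end{proof}

\section{Cocycles from a rewriting system}\label{secRWS}

\noindent Step (1) could be done by solving the linear equations \eqref{eqCocycle}, but these have about $|H|^2\dim V$ unknowns. The method of \cite[Section~7]{DH} needs only one unknown vector, called a \emph{tail}, for each rewriting rule. We include a proof of its correctness.

Let $l_j\to m_j$, for $j=1,\ldots,q$, be a terminating confluent rewriting system that presents $H$ as a monoid on a finite alphabet $S$. Write $\bar s\in H$ for the value of a word $s\in S^*$, and $\nu(h)$ for the irreducible word with value $h$. Make $P=S^*\times V$ a monoid by $(s,v)(t,w)=(st,v^{\bar t}+w)$. For $y=(y_1,\ldots,y_q)\in V^q$ define reductions on $P$ by
\begin{equation}\label{eqRed}
(sl_jt,\,v)\;\to\;(sm_jt,\,v+y_j^{\bar t}).
\end{equation}
They terminate, they are compatible with multiplication on both sides, and the irreducible elements are the pairs $(\nu(h),v)$.

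Fix a deterministic strategy for reducing words. It takes $(s,v)$ to $(\nu(\bar s),v+c_s(y))$, where $c_s\colon V^q\to V$ is a computable $\Z_p$-linear map. An \emph{overlap} is a word $sl_it=s'l_jt'$ in which the two displayed left-hand sides share a letter position and together cover the word; one may contain the other. Let $Y\leq V^q$ be the solution space of the finitely many linear equations
\begin{equation}\label{eqOverlap}
y_i^{\bar t}+c_{sm_it}(y)=y_j^{\bar t'}+c_{s'm_jt'}(y),
\end{equation}
one for each overlap. Put $\gamma_y(g,h)=c_{\nu(g)\nu(h)}(y)$. These values can be found by rewriting when they are needed, and do not have to be stored.

\begin{proposition}\label{propRWS}
If $y\in Y$, then $\gamma_y$ is a cocycle. As $y$ runs through a basis of $Y$, the classes of the $\gamma_y$ span $H^2(H,V)$.
\end{proposition}
\begin{proof}
Let $y\in Y$. Two reductions \eqref{eqRed} at disjoint positions commute. Two reductions at overlapping positions have a common descendant by \eqref{eqOverlap} and compatibility with multiplication. Newman's Lemma \cite{newman} states that, for a terminating and locally confluent relation, every element has a unique irreducible descendant. Multiplication followed by reduction is therefore associative on the irreducible elements. This product is \eqref{eqMult} with $\gamma=\gamma_y$, and $\gamma_y$ is normalised because $\nu(1)$ is the empty word. So $\gamma_y$ is a cocycle.

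Now let $E$ be any extension of $H$ with $V$. Choosing preimages of the letters gives a monoid homomorphism $\sigma\colon S^*\to E$. Define $y_j\in V$ by $\sigma(l_j)=\sigma(m_j)y_j$. The homomorphism $P\to E$, $(s,v)\mapsto\sigma(s)v$, is constant along reductions and maps the irreducible elements bijectively onto $E$. Hence irreducible descendants are unique, so $y\in Y$, and the bijection is an equivalence $E_{\gamma_y}\to E$. Thus every class contains some $\gamma_y$. The claim follows since $y\mapsto\gamma_y$ is linear.
\end{proof}

\begin{remark}
Theorem~\ref{thmMain} needs only a spanning set, but a basis is easily found. Let $Y_0\leq Y$ consist of the vectors $y$ obtained in the proof from $E=H\ltimes V$ as $\sigma$ varies; this is the image of a linear map $V^S\to V^q$. Every $y\in Y$ is obtained from $E=E_{\gamma_y}$, by taking $\sigma(s)$ to be the irreducible descendant of $(s,0)$. So $E_{\gamma_y}$ splits if and only if $y\in Y_0$, and $H^2(H,V)\cong Y/Y_0$.
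\end{remark}

\appendix
\section{Proof of Gasch\"utz's lemma}\label{app}

\noindent The following counting argument is usually attributed to Roquette, see \cite{FJ}.

\begin{proof}[Proof of Lemma~\ref{lemGasch}]
Let $\mathbf g$ be a generating $e$-tuple of $H$. For $U\leq E$ with $\varepsilon(U)=H$, let $n(U,\mathbf g)$ be the number of $e$-tuples that map to $\mathbf g$ and generate $U$. Sorting the preimages of $\mathbf g$ in $U^e$ by the subgroup they generate gives
\[
|U\cap\ker\varepsilon|^e=\sum_{W\leq U,\ \varepsilon(W)=H}n(W,\mathbf g).
\]
By induction on $|U|$, the number $n(U,\mathbf g)$ does not depend on $\mathbf g$. We have $n(E,\mathbf g)>0$ when $\mathbf g$ is the image of a generating $e$-tuple of $E$, hence also when $\mathbf g=(h_1,\ldots,h_e)$. Let $\beta$ send $(x_1,\ldots,x_e)$ to a generating tuple of $E$ above $(h_1,\ldots,h_e)$.
\end{proof}

\end{document}
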